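\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{A short construction of well-behaved Beurling number systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broucke, Debruyne and R\'ev\'esz proved that Beurling $[\alpha,\beta]$-systems exist for all $\alpha\in[0,1)$ and $\beta\in[1/2,1)$. We give a short, self-contained proof in which one construction serves for every pair. Most primes are chosen at random, and the logarithms of the others are rounded to dyadic rationals. The oscillation of the integers then follows from the pigeonhole principle. The same two auxiliary lemmas recover, in a larger range, the result of these authors for $\beta<1/2$ under the Riemann hypothesis.
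\end{abstract}

\maketitle

\section{Introduction}

The Riemann hypothesis (RH) predicts that the primes, like the integers they generate, are counted by a smooth function up to a power-saving error. Beurling's generalized numbers allow one to ask how far the sizes of these two errors depend on each other.

A \emph{Beurling number system} is given by a sequence $\MP$ of real numbers $1<p_1\le p_2\le\dotsb$ tending to infinity, called its primes. Its integers are the finite products of primes, including $1$, with each factorization counted separately. We write $N_{\MP}(x)$ for the number of integers not exceeding $x$, and
\[
 \psi_{\MP}(x)=\sum_{p_j^k\le x}\log p_j,\qquad \zeta_{\MP}(s)=\prod_j\bigl(1-p_j^{-s}\bigr)^{-1}.
\]
Following Hilberdink \cite{Hil}, we call $\MP$ an \emph{$[\alpha,\beta]$-system} if, for some $a>0$, each of the estimates
\[
 \psi_{\MP}(x)=x+O_\eps(x^{\alpha+\eps}),\qquad N_{\MP}(x)=ax+O_\eps(x^{\beta+\eps})
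\]
is true for all $\eps>0$ and false for all $\eps<0$.

Hilberdink showed that necessarily $\max\{\alpha,\beta\}\ge1/2$. Zhang \cite{Zhang} obtained a system with $\alpha,\beta\le1/2$ by the probabilistic method of Diamond, Montgomery and Vorhauer \cite{DMV}. Broucke and Vindas \cite{BV} sharpened that method and found a $[0,1/2]$-system. Broucke, Debruyne and R\'ev\'esz then proved the following result \cite[Th.~1.1]{BDR}, and our main purpose is to simplify its proof.

\begin{theorem}\label{th:main}
Let $0\le\alpha<1$ and $1/2\le\beta<1$. Then an $[\alpha,\beta]$-system exists.
\end{theorem}

The proof in \cite{BDR}, the only one we know of, builds continuous systems and makes them discrete with the main theorem of \cite{BV}, a bound for exponential sums that is uniform in two variables. The lower bound for the error in $N_{\MP}$ is obtained in three different ways. For $\beta\le\alpha$ it comes from a pole of $\zeta_{\MP}$. For $\beta>\max\{\alpha,1/2\}$ it comes from an oscillating prime density, modelled on \cite{BDV}, which makes $\zeta_{\MP}$ grow faster than any polynomial. For $\alpha<\beta=1/2$ it comes from Hilberdink's theorem.

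We need none of these ingredients and make no division into cases. We cut $(1,\infty)$ into intervals and take one prime from each, which already determines $\alpha$. About $x^\beta$ of the primes up to $x$ are given dyadic rational logarithms. Their products coincide so often that $N_{\MP}$ has jumps of size $x^{\beta-\eps}$. The remaining primes are random, and a moment estimate for $\zeta_{\MP}$ gives the matching upper bound. Only textbook analysis is used. We do not recover the finer results of \cite{BDR} on prescribed zeros and poles.

Several ideas are borrowed. Drawing one random prime from each interval of unit mass is due to Broucke and Vindas \cite{BV}. The function $F$ of Section~\ref{sec:li} and the smoothed Perron inversion are taken from \cite{BV,BDR}. Moments of random Euler products are a familiar tool, in a tradition going back to Wintner \cite{Win}. Coincidences between Beurling integers were used by Olofsson \cite{Olo} to force errors of logarithmic size. What we add is the rounding argument, and the observation that a moment bound can replace the discretization theorem.

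The same tools apply to the conditional result \cite[Th.~1.3]{BDR}.

\begin{theorem}\label{th:RH}
Suppose that RH holds, and let $0\le\beta<1/2$. Then an $[\alpha,\beta]$-system exists if $\alpha=1/2$, and also if $1/2<\alpha<1$ and $\beta\ge1/(3-\alpha)$.
\end{theorem}

For $\alpha>1/2$, the range in \cite{BDR} is $\alpha<2/3$ and $\beta\ge2\alpha/(\alpha+2)$. It is contained in ours, since $2\alpha(3-\alpha)-(\alpha+2)=(2\alpha-1)(2-\alpha)>0$. Proofs of RH have recently been announced (see \cite{Liu} and its references). We do not rely on them and keep RH as a hypothesis.

Section~\ref{sec:li} introduces the density of our primes, and Theorem~\ref{th:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:RH}, which is not needed for Theorem~\ref{th:main}, contains the proof of Theorem~\ref{th:RH}.

Throughout, $s=\sigma+\I t$, the set of classical primes is $\mathbb P$, and $\zeta$ and $\psi$ without a subscript are the classical functions. Implied constants may depend on all fixed parameters. The contributions of a prime $u>1$ to $\psi_{\MP}(x)$ and to $\log\zeta_{\MP}(s)$ are denoted by
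\[
 \lambda_x(u)=\sum_{k\ge1:\ u^k\le x}\log u,\qquad L_s(u)=\sum_{k=1}^\infty\frac{u^{-ks}}{k}\quad(\sigma>0).
\]

\section{A logarithmic integral}\label{sec:li}

Fix $0\le\alpha<1$. For $x\ge1$ put
\[
 F(x)=\sum_{n=1}^\infty\frac{1-\alpha^n}{\zeta(n+1)}\,\frac{(\log x)^n}{n\cdot n!}.
\]
In the notation of \cite{BDR} this is $\li(x)-\li(x^\alpha)$. The first fraction lies between $(1-\alpha)/2$ and $1$, so $F'(x)$ lies between these same multiples of $(1-x^{-1})/\log x$. In particular,
\begin{equation}\label{eq:F}
 0<F'(x)\le1\quad(x>1),\qquad F(x)\gg x/\log x\quad(x\ge2).
\end{equation}
The factor $1/\zeta(n+1)$ compensates for prime powers:
\[
 \sum_{k=1}^\infty\frac{F(x^{1/k})}{k}=\sum_{n=1}^\infty(1-\alpha^n)\frac{(\log x)^n}{n\cdot n!}=\int_1^x\frac{1-v^{\alpha-1}}{\log v}\dif v.
\]
Substituting $v=u^k$ in the $k$th term of $\lambda_x$ and of $L_s$, we therefore get
\begin{align}
 \int_1^\infty\lambda_x(u)\dif F(u)&=\int_1^x(1-v^{\alpha-1})\dif v,\label{eq:lambda}\\
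 \int_1^\infty L_s(u)\dif F(u)&=\int_1^\infty v^{-s}\,\frac{1-v^{\alpha-1}}{\log v}\dif v=\log\frac{s-\alpha}{s-1}\qquad(\sigma>1).\label{eq:L}
\end{align}
The last equality is Frullani's integral in the variable $\log v$.

\section{The case $\beta\ge1/2$}\label{sec:main}

We begin with two lemmas. The first will bound a random zeta function, and the second converts such a bound into an estimate for the integers.

\begin{lemma}\label{lem:random}
Let $0\le\theta<1$. Let $Y_1,Y_2,\dotsc$ be independent random holomorphic functions on $\sigma>\theta$ whose sum converges locally uniformly on $\sigma>1$. Suppose that for each $\theta'>\theta$ there is a non-random constant $C$ such that, whenever $\sigma\ge\theta'$,
\[
 \sup_j|Y_j(s)|\le C,\qquad \sum_j\Bigl(|\E Y_j(s)|+\E|Y_j(s)|^2\Bigr)\le C.
\]
Then, almost surely, $H=\exp\sum_jY_j$ extends to a zero-free holomorphic function on $\sigma>\theta$, and for every $\eps>0$ we have $H(s)\ll(1+|t|)^\eps$ on $\theta+\eps\le\sigma\le2$.
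\end{lemma}

\begin{proof}
Fix $m\in\N$, let $B$ be the strip $\theta+1/m<\sigma<3$, and take $C$ for $\theta'=\theta+1/m$. Choose $K>0$ such that $\e^{my}\le1+my+Ky^2$ for $-C\le y\le C$. By independence, $H_n=\exp\sum_{j\le n}Y_j$ satisfies
\[
 \E|H_n(s)|^m=\prod_{j\le n}\E\,\e^{m\Re Y_j(s)}\le\prod_{j\le n}\Bigl(1+m|\E Y_j(s)|+K\,\E|Y_j(s)|^2\Bigr)\le\e^{(m+K)C}
\]
on $B$. Hence the integrals
\[
 A_n=\iint_B\frac{|H_n(s)|^m}{1+t^2}\dif\sigma\dif t
\]
have bounded expectations. By Fatou's lemma, almost surely some subsequence of $(A_n)$ is bounded. If the open disc with centre $s$ and radius $r\le1$ lies in $B$, the mean value property of $H_n^m$ gives
\[
 |H_n(s)|^m\ll r^{-2}(1+t^2)A_n.
\]
By Montel's theorem, a further subsequence of $(H_n)$ converges locally uniformly on $B$. The limit continues $H$, has no zeros by Hurwitz's theorem, and is $O((1+t^2)^{1/m})$ for $\theta+2/m\le\sigma\le2$. Almost surely this holds for all $m$ at once.
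\end{proof}

\begin{lemma}\label{lem:perron}
Let $0<c,\kappa<1$. Suppose that $\zeta_{\MP}(s)$ converges for $\sigma>1$, that $\zeta_{\MP}(s)-a/(s-1)$ extends holomorphically to $\sigma\ge c$, and that $\zeta_{\MP}(s)\ll|t|^\kappa$ for $c\le\sigma\le2$, $|t|\ge1$. Then
\[
 N_{\MP}(x)=ax+O\bigl(x^{(c+\kappa)/(1+\kappa)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $h=\pm x^{(c+\kappa)/(1+\kappa)}$, with $x$ so large that $|h|\le x/2$. By Perron's formula,
\[
 \frac1h\int_x^{x+h}N_{\MP}(u)\dif u=\frac1{2\pi\I}\int_{2-\I\infty}^{2+\I\infty}\zeta_{\MP}(s)\,\frac{(x+h)^{s+1}-x^{s+1}}{hs(s+1)}\dif s.
\]
For $c\le\sigma\le2$, the last fraction is $\ll x^\sigma\min\{|s|^{-1},\,x|h|^{-1}|s|^{-2}\}$. We may thus move the contour to $\sigma=c$. The residue at $s=1$ is $a(x+h/2)$. Splitting the new integral at $|t|=x/|h|$, we see that it is $\ll x^c(x/|h|)^\kappa=|h|$. So the left-hand side is $ax+O(|h|)$ for both signs of $h$. By monotonicity, $N_{\MP}(x)$ lies between these two averages.
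\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The construction.} Define $1=q_1<q_2<\dotsb$ by $F(q_j)=j-1$, and let $I_j=(q_j,q_{j+1}]$. Then $\mathrm{d}F$ is a probability measure on each $I_j$. Since $F'\le1$, we have $q_{j+1}-q_j\ge1$ and $q_j\ge j$. Put
\[
 J=\{\lfloor m^{1/\beta}\rfloor:m\in\N\},
\]
noting that distinct $m$ give distinct elements. We choose one prime $p_j\in I_j$ for each $j$.
\begin{itemize}
\item For $j\in J$, let $D_j$ be the power of $2$ with $q_{j+1}\le D_j<2q_{j+1}$, and fix $p_j\in I_j$ with $D_j\log p_j\in\Z$. This is possible because $\log q_{j+1}-\log q_j\ge1/q_{j+1}\ge1/D_j$.
\item For $j\notin J$, draw the $p_j$ independently, with law $\mathrm{d}F$ on $I_j$.
\end{itemize}
We show that $\MP=(p_j)$ is almost surely an $[\alpha,\beta]$-system.

\medskip
\emph{The primes.} Let $x\ge2$. The difference $\lambda_x(p_j)-\int_{I_j}\lambda_x\dif F$ is bounded in modulus by the oscillation of $\lambda_x$ on $I_j$. For $j=1$ this is at most $\log x$, since $0\le\lambda_x\le\log x$. The other oscillations add up to at most the total variation of $\lambda_x$ on $[2,\infty)$. There $\lambda_x$ is a sum of $O(\log x)$ functions $\mathbf 1_{\{u^k\le x\}}\log u$, each of variation at most $2\log x$. Summing over $j$ and using \eqref{eq:lambda}, we find
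\[
 \psi_{\MP}(x)=x-\int_1^xv^{\alpha-1}\dif v+O(\log^2x).
\]
Thus the exponent for the primes is exactly $\alpha$. (When $\alpha=0$, a negative exponent is ruled out by the jumps of $\psi_{\MP}$.)

\medskip
\emph{The upper bound for the integers.} Set
\[
 Y_j(s)=L_s(p_j)-\int_{I_j}L_s(u)\dif F(u).
\]
These functions are holomorphic for $\sigma>1/2$ and satisfy $Y_j(s)\ll j^{-\sigma}$ there, with a non-random constant. Indeed, for $j\ge2$ we have $|L_s|\le4j^{-\sigma}$ on $I_j$. For $j=1\in J$, the prime $p_1$ is fixed and $|L_s|\le L_{1/2}$, which has only a logarithmic singularity at $u=1$. By \eqref{eq:L},
\[
 \zeta_{\MP}(s)=\frac{s-\alpha}{s-1}\,H(s),\qquad H(s)=\exp\sum_jY_j(s)\qquad(\sigma>1).
\]
Since $\E Y_j(s)=0$ for $j\notin J$, we have
\[
 \sum_j\Bigl(|\E Y_j(s)|+\E|Y_j(s)|^2\Bigr)\ll\sum_{m}m^{-\sigma/\beta}+\sum_jj^{-2\sigma},
\]
and both series converge for $\sigma>\beta$. So Lemma~\ref{lem:random} applies with $\theta=\beta$. Fix an outcome for which its conclusion holds. The residue $a=(1-\alpha)H(1)$ is positive, because $H(1)\ne0$ and $H>0$ on $(1,\infty)$. Lemma~\ref{lem:perron} with $c=\beta+\eps$ and $\kappa=\eps$ now gives $N_{\MP}(x)=ax+O(x^{\beta+2\eps})$ for every small $\eps>0$.

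\medskip
\emph{The lower bound for the integers.} Suppose that $N_{\MP}(x)=ax+O(x^b)$ with $0\le b<\beta$. Then the number of integers equal to any given $x$ is $O(x^b)$. Fix $k\in\N$ with $k(\beta-b)>1$, let $y$ be large, and put $n=\lfloor F(y)^\beta\rfloor$.

The first $n$ elements $j$ of $J$ satisfy $j\le F(y)$, so that $p_j\le q_{j+1}\le y$. The logarithms of these $n$ primes are all multiples of $1/D$, where $D<2y$ is the largest of the corresponding $D_j$. Multiplying $k$ of these primes at a time, we obtain $\binom nk$ integers in $(1,y^k]$, which take at most $2ky\log y$ different values. By \eqref{eq:F},
\[
 \Bigl(\frac y{\log y}\Bigr)^{\beta k}\ll\binom nk\ll y^{bk}\cdot y\log y.
\]
This is false for large $y$, since $\beta k>bk+1$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The construction also makes sense for $\beta=1$, when $J=\N$ and nothing is random. The arguments for the primes and for the lower bound still apply. They give an explicit $[\alpha,1]$-system in the sense of \cite{BDR}: its primes have exponent $\alpha$, and $N_{\MP}(x)=ax+O(x^b)$ holds for no $a$ and no $b<1$.
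\item The definition allows integers of equal value, but they can be avoided. For $j\in J$, move $\log p_j$ by less than $\e^{-j}$, keeping $p_j$ in $I_j$, so that these logarithms become linearly independent over $\mathbb Q$. Almost surely, all the integers are then distinct. Only the lower bound is affected, and there we discard the first half of the $n$ primes. The remaining products lie in at most $2ky\log y$ intervals of length $O(y^k\e^{-n/2})=o(1)$. Each of these would contain $O(y^{bk})$ integers, and the same contradiction follows.
\end{enumerate}
\end{remark}

\section{The case $\beta<1/2$}\label{sec:RH}

As in \cite[Section~5]{BDR}, we delete some classical primes to produce $\alpha$ and adjoin the numbers $p^{1/\beta}$ to produce $\beta$. Here the deletions are independent, and Lemma~\ref{lem:perron} takes the place of the hyperbola method.

We use the following classical consequences of RH \cite[Ch.~13 and Cor.~10.5]{MV}. First, $\psi(x)=x+O(x^{1/2+\eps})$. Second, for $|t|\ge1$,
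\begin{equation}\label{eq:RH}
 \zeta(s)\ll|t|^{\max\{0,1/2-\sigma\}+\eps}\quad(\sigma\ge0),\qquad 1/\zeta(s)\ll|t|^\eps\quad(\sigma\ge1/2+\eps).
\end{equation}
Recall also that an error term $O(x^b)$ for $N_{\MP}$ excludes poles of $\zeta_{\MP}$ in $\sigma>b$ other than $s=1$, and that such an error term for $\psi_{\MP}$ excludes zeros there. Both facts follow by partial summation.

\begin{proof}[Proof of Theorem \ref{th:RH}]
The classical primes form a $[1/2,0]$-system, so let $\beta>0$. We first find a system $\MQ$ whose primes have exponent exactly $\alpha$ and for which
\begin{equation}\label{eq:Q}
 N_{\MQ}(x)=ax+O(x^{\beta+\eps}),\qquad a>0,
\end{equation}
with $\zeta_{\MQ}$ holomorphic and non-zero at $\beta$. If $\alpha=1/2$, take $\MQ=\mathbb P$.

If $\alpha>1/2$, put each $p\in\mathbb P$ into a set $S$ independently with probability $p^{\alpha-1}$, and let $\MQ=\mathbb P\setminus S$. For $\sigma>\alpha$ the sum $\sum_{p\in S}p^{-\sigma}$ has finite expectation. So almost surely $S$ has $O(x^{\alpha+\eps})$ elements up to $x$, whence $\psi_{\MQ}(x)=x+O(x^{\alpha+\eps})$, for every $\eps>0$.

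Now set $Y_p(s)=L_{s+1-\alpha}(p)-\mathbf 1_S(p)L_s(p)$. For $\sigma\ge1/4$ we have $L_s(p)=p^{-s}+O(p^{-2\sigma})$, and therefore
\[
 Y_p(s)\ll p^{-\sigma},\qquad|\E Y_p(s)|+\E|Y_p(s)|^2\ll p^{\alpha-1-2\sigma}.
\]
Hence Lemma~\ref{lem:random} applies to $H=\exp\sum_pY_p$ with $\theta=\alpha/2$, and almost surely
\[
 \zeta_{\MQ}(s)=\frac{\zeta(s)H(s)}{\zeta(s+1-\alpha)}\qquad(\sigma>\alpha/2).
\]
By RH, the only pole in this half-plane is $s=1$, with residue $a=H(1)/\zeta(2-\alpha)>0$. The zero at $s=\alpha$ shows that the exponent of the primes is exactly $\alpha$. There is no other real zero, and $\beta\ge1/(3-\alpha)>\alpha/2$, so $\zeta_{\MQ}(\beta)\neq0$. By \eqref{eq:RH}, Lemma~\ref{lem:perron} applies with $c=\alpha/2+\eps$ and $\kappa=(1-\alpha)/2+3\eps$. As $\eps\to0$ we have $(c+\kappa)/(1+\kappa)\to1/(3-\alpha)$, which proves \eqref{eq:Q}.

Finally, let $\MP$ consist of $\MQ$ together with the numbers $p^{1/\beta}$, $p\in\mathbb P$. Then $\psi_{\MP}(x)-\psi_{\MQ}(x)\ll x^\beta$, so the exponent of the primes is still $\alpha$. For $\beta+\eps\le1$, the estimate \eqref{eq:Q} is valid for all $x>0$. Consequently
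\[
 N_{\MP}(x)=\sum_{n=1}^\infty N_{\MQ}(xn^{-1/\beta})=a\zeta(1/\beta)x+O(x^{\beta+\eps}).
\]
The exponent $\beta$ cannot be lowered, because $\zeta_{\MP}(s)=\zeta_{\MQ}(s)\zeta(s/\beta)$ has a pole at $s=\beta$.
\end{proof}

\end{document}
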